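# Mass equidistribution in shrinking balls on Bianchi manifolds: new exponents and a sharp threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be $\mathbb Q$ or an imaginary quadratic field of class number one, with ring of integers $\mathcal O$ and degree $\nu\in\{1,2\}$. The group $\Gamma=\mathrm{PGL}_2(\mathcal O)$ acts on $\mathbb H^{\nu+1}$. Put
$$E(P,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}y(\gamma P)^s,\qquad E_t=E(\cdot,\tfrac\nu2+it),\qquad \rho=\operatorname*{Res}_{s=\nu}E(P,s).$$
The group $\mathrm{PSL}_2(\mathcal O)$ gives the same series. The series in [CFR] is $\frac12|\mathcal O^\times|E$. Write
$$M(f;P,R)=\frac1{\operatorname{vol}B_R}\int_{B_R(P)}|f|^2 .$$
Quantum unique ergodicity (QUE) at scale $R=t^{-\delta}$ means $M(E_t;P,R)\sim2\rho\log t$. For $L^2$-normalised Hecke–Maass cusp forms $f$ of spectral parameter $t$, it means $M(f;P,R)\to1/\operatorname{vol}(\mathrm{PSL}_2(\mathcal O)\backslash\mathbb H^{\nu+1})$.

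### Previous results

The best results I know of for a prescribed centre $P$ are the following.

* **Bianchi manifolds.** Chatzakos, Frot and Raulf [CFR, Theorem 1.7] prove QUE for $E_t$ when $\delta<\frac{1-2\theta}{34+4\theta}$, and when $\delta<\frac{1-2\theta}{27+2\theta}$ if $F=\mathbb Q(i)$. With the known exponent $\theta=7/64$ towards Ramanujan, these bounds are $25/1102\approx0.023$ and $25/871\approx0.029$. Under the generalised Lindelöf hypothesis (GLH) they obtain $\delta<2/5$, also for cusp forms. Their Theorem 1.9 states $\delta<2/5$ for almost all $t$ when $F=\mathbb Q(i)$.
* **Failure in dimension three.** QUE fails for cusp forms at certain arithmetic points when $\delta>3/4$ [CFR, Theorem 1.6], and [CFR] predict that it holds for all $\delta<3/4$. Han's inequality [Ha], combined with the large values found in [RS], gives failure for $\delta>2/3$.
* **The modular surface.** QUE for $E_t$ holds for $\delta<1/6$ by Humphries [Hu], improving Young [Y]. The range $\delta<1/3$ was known under GLH by the method of [Y], and for almost all $t$ [CFR, Theorem 1.5].

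### New results

**Theorem 1.** *Fix $\delta<2/9$ if $F$ is imaginary quadratic, and $\delta<1/3$ if $F=\mathbb Q$. Then unconditionally, for all large $t$, uniformly for $P$ in a compact set and $t^{-\delta}\le R\le1$,*
$$M(E_t;P,R)=2\rho\log t+O\Big(\frac{\log t}{\log\log t}\Big).$$

This multiplies the general Bianchi exponent by almost ten. On the modular surface it reaches the GLH exponent without any hypothesis.

The second theorem identifies the exact threshold at one point of the Picard manifold.

**Theorem 2.** *Let $F=\mathbb Q(i)$ and $P_0=\frac{1+i}2+\frac j{\sqrt2}$.*

**(a)** *If $\delta<1/2$ and $T^{-\delta}\le R\le1$, then unconditionally*
$$\int_T^{2T}\Big|\frac{M(E_t;P_0,R)}{2\rho\log t}-1\Big|^2dt\ll T^\varepsilon R^{-2}+\frac T{(\log\log T)^2}.$$
*Hence QUE at $P_0$ holds for almost all $t$ whenever $\delta<1/2$.*

**(b)** *Assume GLH and let $\delta<1/2$. Then QUE at $P_0$ holds for $t^{-\delta}\le R\le 1$, for all Eisenstein series $E_t$ and all Hecke–Maass cusp forms.*

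**(c)** *Let $\delta>1/2$ and $R\le t^{-\delta}$. Unconditionally, $M(E_t;P_0,R)/\log t\to\infty$ on the density-one set where $|1-2^{it}|\ge1/\log t$. Also $M(f;P_0,R)\to\infty$ along a sequence of Hecke–Maass cusp forms.*

So the critical exponent at $P_0$ is $1/2$, and the prediction $3/4$ is false. Parts (a) and (b) are the substantial ones. They concern the single centre $P_0$; I do not improve the exponent $2/5$ for general centres.

Throughout, $\varepsilon>0$ is arbitrarily small and may change from line to line. "Negligible" means $O(t^{-A})$ with $A$ as large as we wish.

## 2. Standard facts

We use the bounds
$$|\zeta_F(1+it)|=t^{o(1)},\qquad \frac{\zeta_F'}{\zeta_F}(1+it)\ll\frac{\log t}{\log\log t},\qquad L(1,\mathrm{sym}^2u)^{\pm1}\ll(1+|t_u|)^\varepsilon,$$
and Weyl's bound $t^{1/6+\varepsilon}$ for a fixed Dirichlet $L$-function on the critical line. We also use stationary phase in the following form.

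**(SP)** Let $A$ be supported in a bounded region of $\mathbb R^2$, and let $\phi$ be real. Suppose all derivatives of $A$ and $\phi$ are bounded there, and $|\det\phi''|\gg1$. Then $\int Ae^{i\lambda\phi}\ll\lambda^{-1}$. If $\phi=\operatorname{Re}G$ with $G$ holomorphic, then $|\det\phi''|=|G''|^2$.

**Smoothing.** Consider smooth radial kernels $k\ge0$ of integral $1$, supported in $B_{2R}$, whose derivatives of order $m$ are $O(R^{-\nu-1-m}\log^mt)$. Two such kernels $k^\pm$ can be chosen with
$$(1-C/\log t)\,k^-\le \mathbf 1_{B_R}/\operatorname{vol}B_R\le(1+C/\log t)\,k^+ .$$
It therefore suffices to prove the equidistribution statements for $M_k(f;P)=\int k(P,P')|f(P')|^2dP'$. Applying powers of the Laplacian shows that the Selberg transform of $k$ satisfies
$$h(\tau)\ll_A(1+R|\tau|/\log t)^{-A}\qquad(|\operatorname{Im}\tau|\le1).$$

**Spectral expansion.** Let $\int\cdots du$ denote the sum over an orthonormal Hecke basis of cusp forms for $\Gamma$, plus the spectral integral over the series $u=E_\tau$. Let $t_u$ be the spectral parameter and $\lambda_u$ the real Hecke eigenvalues. In particular $L(s,E_\tau)=\zeta_F(s+i\tau/\nu)\zeta_F(s-i\tau/\nu)$.

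The regularised Plancherel formula of Zagier and Michel–Venkatesh gives, for $R\ge t^{-1/2}$,
$$M_k(E_t;P)=2\rho\log t+O\Big(\frac{\log t}{\log\log t}\Big)+\int h(t_u)\,u(P)\,\langle|E_t|^2,u\rangle\,du ;\tag{1}$$
see [Y] and [CFR, §§4, 9.1]. The inner products with Eisenstein series are regularised. The first two terms come from averaging
$$2a(P)-\rho\frac{\varphi'}{\varphi}(\tfrac\nu2+it)+2\operatorname{Re}\big(\varphi(\tfrac\nu2-it)E(P,\nu+2it)\big)$$
against $k$. Here $\varphi$ is the scattering function and $a(P)$ is the constant Laurent coefficient of $E$ at $s=\nu$. The last summand has negligible average by the decay of $h$.

The Rankin–Selberg formulae and Stirling's formula [CFR, §§3.2, 6] give, for $|t_u|\le t^{1/2}$,
$$\langle|E_t|^2,u\rangle\ll t^{-\nu/2+\varepsilon}(1+|t_u|)^{-1/2}\,\big|L(\tfrac12,u)\,L(\tfrac12+\tfrac{2it}\nu,u)\big|.\tag{2}$$
They give polynomial bounds for all $u$. Hence the range $|t_u|>t^\varepsilon/R$ in (1) is negligible.

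The idea for Theorem 1 is to keep $u(P)$ and $L(\frac12,u)$ together in the Cauchy–Schwarz inequality. The remaining $L$-function can then be averaged over the spectrum, instead of being bounded pointwise.

## 3. A mixed moment

**Proposition 3.** *For $H\ge1$ and $P$ in a compact set,*
$$\int_{|t_u|\le H}|u(P)|^2|L(\tfrac12,u)|^2du\ll H^{2\nu+\varepsilon}.$$

*Proof.* We use the amplified pre-trace formula, as in Iwaniec–Sarnak [IS]. The conductor of $L(\frac12,u)$ is $O(H^{2\nu})$. The approximate functional equation [IK, Theorem 5.3], with test function $e^{z^2}$, gives
$$L(\tfrac12,u)\ll1+H^\varepsilon\int_{\mathbb R}|A_u(y)|e^{-y^2/2}dy,\qquad A_u(y)=\sum_{N\mathfrak n\le H^{\nu+\varepsilon}}\frac{\lambda_u(\mathfrak n)}{N\mathfrak n^{1/2+\varepsilon+iy}}.$$
The term $1$ covers the polar terms when $u$ is an Eisenstein series. Its contribution is $O(H^{\nu+1})$ by the local Weyl law. By the Hecke relations,
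$$|A_u(y)|^2=\sum_{N\mathfrak m\le H^{2\nu+\varepsilon}}b_{\mathfrak m}\lambda_u(\mathfrak m)N\mathfrak m^{-1/2},$$
where $b_{\mathfrak m}\ll H^\varepsilon$ is independent of $u$.

Let $k_H$ be the self-convolution of the normalised indicator of a ball of radius $c/H$, with $c$ small. Then $k_H\ll H^{\nu+1}$, and $k_H$ is supported in distance at most $1/H$. Its transform is nonnegative on the whole spectrum and is at least $1/2$ for $|t_u|\le H$. Positivity and the pre-trace formula give
$$\int_{|t_u|\le H}|u(P)A_u(y)|^2du\ll H^{\nu+1+\varepsilon}\sum_{\substack{\gamma\in M_2(\mathcal O),\ 0<|\det\gamma|\le H^{2+\varepsilon}\\ \operatorname{dist}(\gamma P,P)\le1/H}}|\det\gamma|^{-\nu}.$$

The real or complex matrices fixing $P$ form a cone of real dimension $3\nu-1$. It is a conjugate of $\mathbb R_+\mathrm O(2)$ or $\mathbb R_+\mathrm U(2)$ by a bounded matrix. Suppose $|\det\gamma|\asymp Y^2$, with $1\le Y\le H^{1+\varepsilon}$. By the Cartan decomposition, $\gamma$ has norm $O(Y)$ and lies within $O(Y/H)=O(H^\varepsilon)$ of the cone.

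The relevant part of the cone is covered by $O(Y^{3\nu-1})$ unit balls. So there are $O(Y^{3\nu-1}H^\varepsilon)$ such matrices. They contribute $O(H^{\nu+1+\varepsilon}Y^{\nu-1})=O(H^{2\nu+\varepsilon})$. Summing over dyadic $Y$ finishes the proof. ∎

## 4. A second moment of Weyl strength

**Proposition 4.** *For $t\ge2$,*
$$\int_{|t_u|\le t^{1/3}}|L(\tfrac12+it,u)|^2du\ll t^{2\nu/3+\varepsilon}.$$

For cusp forms over $\mathbb Q$ this is a theorem of Jutila [J], whose bound for $|t_u|\le H$ is $(H^2+t^{2/3})^{1+\varepsilon}$. Over imaginary quadratic fields, Gao, Li and Qi [GLQ] recently proved $L(\frac12+it,u)\ll_u t^{2/3+\varepsilon}$ for a *fixed* cusp form. We need this strength for the whole family at once.

The proof applies Bessel's inequality to test vectors from the Kirillov model. These vectors are modelled on the analytic newvectors of Jana–Nelson [JN].

*Proof.* For the continuous spectrum, $L(s,E_\tau)$ is a product of $2\nu$ Dirichlet $L$-functions. Apply Weyl's bound to all but one factor $\zeta$. For that factor use the classical estimate $\int_{|\tau|\le t^{1/3}}|\zeta(\frac12+it+i\tau)|^2d\tau\ll t^{1/3+\varepsilon}$ [Iv, Chapter 7]. This gives $t^{2\nu/3+\varepsilon}$.

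It remains to treat cusp forms when $\nu=2$. Apply the approximate functional equation and a smooth dyadic partition, and absorb a shift of $t$ by $O(t^\varepsilon)$. It then suffices to prove
$$\sum_{|t_u|\ll t^{1/3}}|S_u|^2\ll t^{4/3+\varepsilon},\qquad S_u=\sum_{0\ne n\in\mathcal O}\frac{\lambda_u(n)}{|n|}w(n),\qquad w(\xi)=|\xi|^{-2it}V(\xi/N).\tag{3}$$
Here $\frac12\le N\le t^{1+\varepsilon}$, and $V$ is a fixed smooth radial function supported in $1\le|\xi|\le2$. Put
$$X=t/N\ge t^{-\varepsilon},\qquad Q=t^{2/3+\varepsilon}.$$

**Step 1: the Fourier transform of $w$.** Let $\psi(x)=e(\operatorname{Tr}(x/\sqrt{d_F}))$, and use the self-dual measure on $\mathbb C$. Write $w(\xi)=\int\chi(x)\psi(\xi x)dx$. Fourier inversion and the substitution $\xi=t\zeta/x$ give
$$\chi(x)=(t/|x|)^{2-2it}\int_{\mathbb C}V(\zeta X/x)\,|\zeta|^{-2it}\psi(-t\zeta)\,d\zeta .$$
The phase does not depend on $x$ and has nonvanishing Hessian. So for $|x|\asymp X$, (SP) bounds the integral and all its derivatives in $x/X$ by $O(1/t)$. When $|x|/X$ is sufficiently small or large, integration by parts gives $\chi(x)\ll N^2(t+N|x|)^{-A}$. Therefore
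$$\chi(x)=\chi_0(x)+O\big(t^{-A}(1+|x|)^{-A}\big),\qquad \chi_0(x)=\frac NX|x|^{2it}B(x/X),$$
where $B$ has bounded derivatives and is supported in a fixed annulus.

**Step 2: test vectors.** Let $G=\mathrm{PGL}_2(\mathbb C)$, and put
$$n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad n^-(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix}.$$
Fix $W\in C_c^\infty(\mathbb C^\times)$ equal to $1$ on $\frac12\le|y|\le4$. The Kirillov model contains $C_c^\infty(\mathbb C^\times)$. Hence the subrepresentation of $L^2(\Gamma\backslash G)$ generated by $u$ contains a smooth vector $f_u$ with
$$f_u(n(x)a(y))=\sum_{n\ne0}\frac{\lambda_u(n)}{|n|}W(ny)\psi(nx).$$
The $f_u$ are mutually orthogonal. The Rankin–Selberg norm formula [MV, §2.2] gives
$$\|f_u\|^2=c_FL(1,\mathrm{sym}^2u)\int|W|^2d^\times y\ll t^\varepsilon.$$

The complexified Lie algebra consists of a holomorphic and an antiholomorphic copy of $\mathfrak{sl}_2$. In the Kirillov model, the standard generators $\mathsf e,\mathsf h$ of the first copy act by a constant multiple of $y$ and by $2y\partial_y$. The Casimir element $\frac12\mathsf h^2-\mathsf h+2\mathsf e\mathsf f$ acts by a scalar $O(1+|t_u|^2)$. So $\mathsf f$ acts by $y^{-1}$ times a quadratic polynomial in $y\partial_y$ with coefficients $O(t^{2/3})$. The second copy behaves in the same way.

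It follows that $\|Df_u\|\ll_mt^{2m/3+\varepsilon}$ for every Lie algebra monomial $D$ of degree $m$. By Sobolev's inequality,
$$Df_u(g)\ll_m t^{2m/3+O(1)}\tag{4}$$
for $g$ of size $t^{O(1)}$, where the $O(1)$ is independent of $m$.

**Step 3: a Poincaré series.** Fix a real smooth $U$ supported in $\frac12\le|y|\le2$ with $\int U\,d^\times y=1$. Fix a real $\eta\in C_c^\infty(\mathbb C)$ of integral $1$ whose moments of orders $1,\dots,m-1$ vanish. In the coordinates $g=n(x)a(y)n^-(z)$, Haar measure is $|y|^{-2}dx\,d^\times y\,dz$. Define
$$\Phi(g)=\chi_0(x)\,|y|^2U(Ny)\,Q^2\eta(Qz).$$
By Taylor's formula and (4),
$$\int Q^2\eta(Qz)f_u(gn^-(z))\,dz=f_u(g)+O\big(t^{O(1)}(t^{2/3}/Q)^m\big).$$
The error is negligible for large $m$. Also $W(ny)=1$ whenever $w(n)U(Ny)\ne0$. Hence $\int_G\Phi f_u=S_u$ up to a negligible error.

The function $\Phi$ does not depend on $u$. Bessel's inequality for $\sum_{\gamma\in\Gamma}\overline{\Phi(\gamma g)}$, followed by unfolding, gives
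$$\sum_u|S_u|^2\ll 1+t^\varepsilon\Big|\sum_{\gamma\in\Gamma}I(\gamma)\Big|,\qquad I(\gamma)=\int_G\Phi(\gamma g)\overline{\Phi(g)}\,dg .$$
Trivially $|I(\gamma)|\le\|\Phi\|_2^2\ll Q^2$.

**Step 4: the geometric sum.** Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ have determinant $\epsilon\in\mathcal O^\times$, and put $v=cx+d$. The coordinates of $\gamma g$ are
$$\big(\gamma x,\ \epsilon y/v^2,\ z+cy/v\big).$$
So on the support of the integrand,
$$|v|\asymp1,\qquad |c|\ll N/Q,\qquad |x|\asymp|\gamma x|\asymp X.$$

First let $c=0$. Poisson summation gives
$$\sum_{b\in\mathcal O}\int\chi(\epsilon x+b)\overline{\chi(x)}\,dx\ll\sum_n|w(n)|^2\ll N^2.$$
The same holds for $\chi_0$. The $y,z$ integrals are $O(Q^2/N^2)$. So these terms contribute $O(Q^2)$.

Now let $c\neq0$ and put $Y=|c|X$. We have $d=v-cx$ and $a=c\,\gamma x+\epsilon/v$. If $Y$ is below a large constant, then $a,d\ll1$ and $c\ll t^\varepsilon$. These $O(t^\varepsilon)$ matrices contribute $O(t^\varepsilon Q^2)$.

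Otherwise $|a|\asymp|d|\asymp Y$. Since $ad\equiv\epsilon\pmod c$, the number of matrices with a given $c$ is
$$\ll Y^2(1+X)^2\ll t^\varepsilon|c|^2X^4.$$
Fix $y,z$ and use $v$ as the variable, so that $dx=|c|^{-2}dv$. The oscillating factor is
$$\Big|\frac{\gamma x}x\Big|^{2it}=\Big|\frac ad\Big|^{2it}\exp\Big(\frac{2it}Y\operatorname{Re}\Theta(v)\Big),\qquad \Theta(v)=Y\Big[\log\Big(1-\frac\epsilon{av}\Big)-\log\Big(1-\frac vd\Big)\Big].$$
The function $\Theta$ has bounded derivatives, and
$$\Theta''(v)=-\frac{2\epsilon Y}{av^3}+O(1/Y).$$
Thus $|\Theta''|\asymp1$. The factors $B(x/X)$, $B(\gamma x/X)$, $U(\epsilon Ny/v^2)$ and $\eta(Qz+Qcy/v)$ have bounded derivatives in $v$, because $Y\gg1$ and $Qcy\ll1$. So (SP) saves a factor $Y/t=|c|/N$, and
$$I(\gamma)\ll\frac{N^2}{X^2}\cdot\frac1{|c|^2}\cdot\frac{|c|}N\cdot\frac{Q^2}{N^2}=\frac{Q^2}{X^2N|c|}.$$
These terms contribute
$$\ll t^\varepsilon\frac{Q^2X^2}N\sum_{0<|c|\ll N/Q}|c|\ll\frac{t^{2+\varepsilon}}Q .$$
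Altogether $\sum_u|S_u|^2\ll t^\varepsilon(Q^2+t^2/Q)$, which proves (3). ∎

**Proof of Theorem 1.** Split the integral in (1) into ranges $1+|t_u|\asymp H$, where $H\ll t^\varepsilon/R=o(t^{1/3})$. By (2), Cauchy–Schwarz, and Propositions 3 and 4, each range contributes
$$\ll t^{-\nu/2+\varepsilon}H^{-1/2}\cdot H^\nu\cdot t^{\nu/3}.$$
The total is $O(t^{-1/3+\varepsilon}R^{-3/2})$ for $\nu=2$, and $O(t^{-1/6+\varepsilon}R^{-1/2})$ for $\nu=1$. These save a power of $t$ when $\delta<2/9$ and $\delta<1/3$ respectively. ∎

## 5. The point $P_0$: proof of Theorem 2(b) and (c)

From now on $F=\mathbb Q(i)$. View the quaternions as the left $\mathbb C$-vector space $\mathbb C+\mathbb Cj=\mathbb C^2$. To $P=z+yj$ attach the $\mathcal O$-lattice $\Lambda_P=y^{-1/2}(\mathcal OP+\mathcal O)$, of covolume one. This identifies $\Gamma\backslash\mathbb H^3$ with the similarity classes of Hermitian $\mathcal O$-lattices of rank two. We have
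$$Z(P,s):=\sum_{0\ne v\in\Lambda_P}|v|^{-2s}=4\zeta_F(s)E(P,s).$$

The lattice $\Lambda_{P_0}$ is isometric to $2^{1/4}\mathcal H$, where $\mathcal H=\mathcal O+\mathcal O\frac{1+i+j+ij}2$ is the Hurwitz order. This order has $24\sum_{d\mid n,\ d\text{ odd}}d$ elements of norm $n$. Therefore
$$E(P_0,s)=6\cdot2^{-s/2}(1-2^{1-s})\frac{\zeta(s-1)}{L(s,\chi_{-4})},\qquad |E_t(P_0)|=|1-2^{it}|\,t^{1/2+o(1)}.\tag{5}$$

The next lemma is an instance of the mechanism found by Rudnick–Sarnak [RS] and Milićević [M].

**Lemma 5.** *Only $O(H^2)$ cusp forms $u$ in the Hecke basis satisfy $|t_u|\le H$ and $u(P_0)\ne0$.*

*Proof.* Let $p=\pi\bar\pi$ be a split prime. Choose an isomorphism $\mathcal H/p\mathcal H\cong M_2(\mathbb F_p)$ under which $\pi\mathcal H$ consists of the matrices with first row zero.

There are $p+1$ left ideals $\mathcal H\alpha$ with $|\alpha|^2=p$, each with 24 generators. Modulo $p$, each consists of the matrices whose rows lie in a given line. Hence $\pi\mathcal H+\mathcal H\alpha$ runs 24 times through the $\mathcal O$-sublattices of $\mathcal H$ with quotient $\mathcal O/\pi$. Now
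$$(\pi\mathcal H+\mathcal H\alpha)\,\bar\alpha=\pi\,(\mathcal H\bar\alpha+\bar\pi\mathcal H).$$
Right multiplication by $\bar\alpha$ and left multiplication by $\pi$ are $\mathbb C$-linear similarities. It follows that $T_\pi u(P_0)=T_{\bar\pi}u(P_0)$.

So $u(P_0)\ne0$ forces $\lambda_u(\pi)=\lambda_u(\bar\pi)$ for all split $p$. By strong multiplicity one, the representation of $u$ is Galois invariant. By Langlands [L], it is then the base change of a cuspidal representation of $\mathrm{GL}_2/\mathbb Q$, compatibly with local base change.

That representation is unramified at odd primes. At $2$, inertia acts through $\mathrm{Gal}(\mathbb Q_2(i)/\mathbb Q_2)$, so the conductor divides $16$. At infinity it is a principal series with parameter $t_u/2$. It thus comes from a Maass newform of weight $0$ or $1$ and level dividing $16$. By Weyl's law there are $O(H^2)$ of these, and multiplicity one finishes the proof. ∎

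The local Weyl law says that $\int_{|t_u|\le H}|u(P_0)|^2du\asymp H^3$ for large $H$. By (5), the continuous spectrum contributes only $O(H^{2+\varepsilon})$. Hence
$$\sum_{|t_u|\le H}|u(P_0)|^2\asymp H^3.\tag{6}$$

**Proof of (b).** Lemma 5, (5), (6) and Cauchy–Schwarz give
$$\int_{|t_u|\le H}|u(P_0)|\,du\ll H^{5/2}.$$
Let $f$ be $E_t$ or a Hecke–Maass cusp form for $\mathrm{PSL}_2(\mathcal O)$ with parameter $t$. In the second case $f$ is even or odd under $\Gamma/\mathrm{PSL}_2(\mathcal O)$, so $|f|^2$ is $\Gamma$-invariant. Under GLH, for $|t_u|\le t^{1/2}$,
$$\langle|f|^2,u\rangle\ll t^{-1+\varepsilon}(1+|t_u|)^{-1/2}.$$
This follows from (2) for $E_t$, and from the Watson–Ichino formula for cusp forms [CFR, §§6.1, 7].

Insert these bounds in (1), or in the ordinary spectral expansion when $f$ is cuspidal. Summing over dyadic $H\ll t^\varepsilon/R$, the nonconstant spectrum contributes $O(t^{-1+\varepsilon}R^{-2})$. This tends to zero for $\delta<1/2$. ∎

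**Proof of (c).** Let $f$ have eigenvalue $1+t^2$. Its mean over the sphere of radius $r$ about $P$ is $f(P)\sin(tr)/(t\sinh r)$. Cauchy–Schwarz on each sphere separately gives, for $R\le1$,
$$M(f;P,R)\ge\frac{4\pi|f(P)|^2}{t^2\operatorname{vol}B_R}\int_0^R\sin^2(tr)\,dr\gg\frac{|f(P)|^2}{(1+Rt)^2}.\tag{7}$$
This is the $\mathbb H^3$ case of Sogge's localised sup-norm estimate [S].

For $E_t$, combine (7) with (5). For cusp forms, Lemma 5 and (6) give infinitely many $u$ with $|u(P_0)|^2\gg t_u$, and (7) applies again. ∎

Together with the large values of [RS] and [M], inequality (7) also replaces $3/4$ by $1/2$ in both failure statements of [CFR, Theorem 1.6].

## 6. Proof of Theorem 2(a)

Let $t\in[T,2T]$, and take $k$ as in §2, independent of $t$. This proof does not use the spectral expansion.

### 6.1. Expansion over pairs of lattice vectors

The lattice $\Lambda_P$ is isometric to its dual. So $\pi^{-s}\Gamma(s)Z(P,s)$ is invariant under $s\mapsto2-s$, and its only poles are at $0$ and $2$. The product of its values at $1+it+z$ and $1-it+z$ is therefore even in $z$. The usual contour shift gives
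$$|E_t(P)|^2=\frac1{8|\zeta_F(1+it)|^2}\sum_{v,w\in\Lambda_P\setminus0}\frac{V_t(|v|^2|w|^2)}{|v|^{2+2it}|w|^{2-2it}}+O(T^{-A}),\tag{8}$$
where
$$V_t(y)=\frac1{2\pi i}\int_{(2)}(\pi^2y)^{-z}\frac{\Gamma(1+it+z)\Gamma(1-it+z)}{|\Gamma(1+it)|^2}e^{z^2}\frac{dz}z .$$
The poles at $z=\pm1\pm it$ contribute negligibly because of the factor $e^{z^2}$. By Stirling's formula, $(y\partial_y)^mV_t(y)\ll(1+y/T^2)^{-A}$.

Put $\xi(s)=\pi^{-s}\Gamma(s)\zeta_F(s)$. Pairs with $\det(v,w)=0$ are multiples of a common primitive vector. Their contribution to (8) is
$$\frac1{\pi i}\int_{(2)}\frac{\xi(1+it+z)\,\xi(1-it+z)}{|\xi(1+it)|^2}E(P,2+2z)\,e^{z^2}\frac{dz}z .$$
Move the contour to $\operatorname{Re}z=-1/4$. Weyl's bound and convexity give $\zeta_F(\frac34+it)\ll t^{1/6+\varepsilon}$, so the new integral is $O(T^{-1/6+\varepsilon})$. The poles at $z=\pm it$ are negligible. The double pole at $0$ contributes
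$$2\rho\operatorname{Re}\frac{\xi'}\xi(1+it)+O(1)=2\rho\log t+O\Big(\frac{\log t}{\log\log t}\Big),$$
uniformly for $P$ in a compact set.

Let $\mathcal D(t)$ be the $k$-average about $P_0$ of the sum over the remaining pairs in (8). It now suffices to prove
$$\int_T^{2T}|\mathcal D(t)|^2dt\ll T^\varepsilon R^{-2}.\tag{9}$$

### 6.2. Reduction to sums of two squares

Write the nearby lattices as $2^{1/4}\mathcal Hg$ with $g\in\mathrm{SL}_2(\mathbb C)$, and regard $k$ as a bi-$\mathrm{SU}(2)$-invariant function. For $v,w\in\mathcal H$ put
$$a=|v|^2,\qquad b=|w|^2,\qquad \sigma=\frac{|\det(v,w)|}{|v||w|},\qquad e_\sigma=(\sqrt{1-\sigma^2},\sigma).$$
By unitary invariance,
$$\mathcal D(t)=\sum_{\substack{v,w\in\mathcal H\\ \det(v,w)\ne0}}\frac{(b/a)^{it}}{ab}J_t(\sigma,ab),\qquad J_t(\sigma,n)=\frac12\int k(g)\frac{V_t(2n|e_0g|^2|e_\sigma g|^2)}{|e_0g|^{2+2it}|e_\sigma g|^{2-2it}}\,dg .$$

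The function $\log|e_\sigma g|^2-\log|e_0g|^2$ is a difference of two Busemann functions on $\mathbb H^3$. Its gradient has length $2\sigma/(|e_0g||e_\sigma g|)\asymp\sigma$, and its higher derivatives are $O(\sigma)$. Integration by parts and the decay of $V_t$ show that $J_t$ is negligible unless
$$\sigma\le T^\varepsilon/(TR),\qquad n\le T^{2+\varepsilon}.$$
The same function vanishes for $g\in\mathrm{SU}(2)$. So in this range its $\sigma$-derivatives are $O(R)$ on the support of $k$. Consequently
$$(\sigma\partial_\sigma)^{m_1}(n\partial_n)^{m_2}J_t\ll T^{m_1\varepsilon}.\tag{10}$$

Quaternion multiplication gives $w\bar v=\langle w,v\rangle+\det(v,w)\,j$, so $\sigma$ depends only on $w\bar v$. For any function $\phi$ on $\mathcal H$, the classical Hecke relation reads
$$\sum_{|v|^2=a,\ |w|^2=b}\phi(w\bar v)=24\sum_{\substack{d\mid(a,b)\\ d\text{ odd}}}d\sum_{|q|^2=ab/d^2}\phi(dq).$$
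Indeed, left ideals of $\mathcal H$ are principal. An element $q$ of norm $ab$ lies in exactly $\sum d$ left ideals of norm $a$, where $d$ runs over the odd integers dividing $a$, $b$ and $q$.

Let $r(l)$ count the representations of $l$ as a sum of two squares. The elements $q\in\mathcal H$ of norm $n$ correspond, through the coordinates of $2q$, to the solutions $x\in\mathbb Z^4$ of $x_1^2+\dots+x_4^2=4n$. For these, $\sigma^2=(x_3^2+x_4^2)/4n$. With $\tau_{it}(n)=\sum_{ab=n}(b/a)^{it}$ we obtain
$$\mathcal D(t)=24\sum_{d\text{ odd}}\frac1d\sum_{n\ge1}\frac{\tau_{it}(n)}n\sum_{1\le l\le 4n}r(l)\,r(4n-l)\,J_t\big(\sqrt{l/4n},\,d^2n\big).$$

Insert smooth dyadic partitions $n\asymp N$ and $l\asymp L$, and separate the variables by Mellin inversion. By (10), the Mellin transform is bounded uniformly in $t$ and $d$, and is negligible at frequencies above $T^\varepsilon$. The sum over $d$ costs a logarithm. So (9) follows from
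$$\int_T^{2T}\Big|\frac1N\sum_n\tau_{it}(n)V(n/N)S(n)\Big|^2dt\ll T^\varepsilon R^{-2},\qquad S(n)=\sum_lr(l)\,r(4n-l)\,\omega(l/L).\tag{11}$$
Here $V$ and $\omega$ are independent of $t$, supported in $[1,2]$, and have $m$-th derivatives $O(\Delta^m)$ with $\Delta=T^\varepsilon$. The parameters satisfy
$$N\le T^{2+\varepsilon},\qquad \tfrac12\le L\le NT^\varepsilon(TR)^{-2}.\tag{12}$$
Since $\delta<1/2$, these inequalities imply $L\le\sqrt N$ and $N\ge T$.

### 6.3. The variance of $S(n)$

**Lemma 6.** *There are coefficients $\beta_e\ll1/e$, independent of $n$, such that for $N\le n\le2N$*
$$S(n)=L\sum_{e\mid4n,\ e\le\sqrt L}\beta_e+\mathcal R(n),\qquad\sum_{N\le n\le 2N}|\mathcal R(n)|^2\ll NLT^\varepsilon .$$

*Proof.* We use the circle method. Fix a smooth $\Omega$ supported in $[1,10]$ and equal to $1$ on $[2,8]$. Put
$$f(\alpha)=\sum_lr(l)\omega(l/L)e(l\alpha),\qquad g(\alpha)=\sum_mr(m)\Omega(m/N)e(m\alpha).$$
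Then $S(n)$ is the $4n$-th Fourier coefficient of $fg$.

Take the Farey dissection of order $\sqrt N$. The arc $\alpha=a/q+\beta$ contains the range $|\beta|\le1/(2q\sqrt N)$ and is contained in $|\beta|\le1/(q\sqrt N)$. Define
$$\mathfrak g(a/q)=\Big(\frac1q\sum_{x\bmod q}e(ax^2/q)\Big)^2,\qquad I(\beta)=\pi\int\Omega(y/N)e(\beta y)\,dy\ll N(1+N|\beta|)^{-A}.$$
The evaluation of Gauss sums gives $\mathfrak g(a/q)^2=\kappa_q/q^2$. Here $\kappa_q=1,0,-4$ according as $q$ is odd, $q\equiv2\pmod4$, or $4\mid q$.

Apply Poisson summation on $\mathbb Z^2$ modulo $q$ to $g$. The zero frequency gives $\mathfrak g(a/q)I(\beta)$. A frequency $\mathbf m\ne0$ gives $O(N/q)$ times
$$\int_{\mathbb R^2}\Omega(|y|^2)\,e\big(N\beta|y|^2-\lambda\,\mathbf m\cdot y\big)dy,\qquad\lambda=\sqrt N/q\ge\max(1,N|\beta|).$$
If $|\mathbf m|$ is large or $N|\beta|\le\lambda/10$, integration by parts bounds this by $O((\lambda|\mathbf m|)^{-3})$. In the remaining cases (SP) gives $O(1/\lambda)$. Hence on every arc
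$$g(a/q+\beta)=\mathfrak g(a/q)I(\beta)+O(\sqrt N).$$

Put $Q_0=\sqrt L/(\Delta T^\varepsilon)$. We modify $fg$ in three steps, each by a function of squared $L^2$-norm $O(NLT^\varepsilon)$.

1. Drop the error $O(\sqrt N)$. This costs $N\|f\|_2^2\ll NLT^\varepsilon$.
2. Drop the arcs with $q>Q_0$. For each $\beta$, the large sieve gives $\sum_{q\asymp Q}\sum_a^*|f(a/q+\beta)|^2\ll(Q^2+L)LT^\varepsilon$. Since $\int|I|^2\ll N$, a dyadic range costs $NLT^\varepsilon(1+L/Q^2)\ll NLT^\varepsilon$.
3. For $q\le Q_0$, replace $f(a/q+\beta)$ by $f(a/q)$. Since $f'\ll L^2$ and $\int\beta^2|I|^2\ll1/N$, this costs $T^\varepsilon L^4/N\le NT^\varepsilon$.

For $q\le Q_0\le N^{1/4}$, the tails of $I$ outside the arc are negligible. In the same range, Poisson summation gives $f(a/q)=\pi L\,\mathfrak g(a/q)\int\omega$ up to a negligible error. Finally, $\int I(\beta)e(-4n\beta)d\beta=\pi$.

Parseval's identity now gives the required bound for $\mathcal R$, with main term
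$$\pi^2L\Big(\int\omega\Big)\sum_{q\le Q_0}\frac{\kappa_q}{q^2}\sum_{a\bmod q}^{*}e(-4na/q).$$
The inner sum equals $\sum_{e\mid(q,4n)}e\,\mu(q/e)$. Interchanging the sums gives $\beta_e\ll1/e$. ∎

### 6.4. Proof of (11)

**The main term of $S(n)$.** The condition $e\mid4n$ means $e'\mid n$, where $e'=e/(e,4)$. By the Hecke relation for $\tau_{it}$,
$$\sum_{e'\mid n}\frac{\tau_{it}(n)}{n^s}=\zeta(s+it)\zeta(s-it)\sum_{m\mid e'}\frac{\mu(m)\tau_{it}(e'/m)}{(e'm)^s}.$$
Use Mellin inversion for $V$ and move the contour to $\operatorname{Re}s=0$. The poles at $1\pm it$ are negligible, and $\zeta(i\tau)\ll(1+|\tau|)^{1/2+\varepsilon}$. Thus
$$\sum_{e'\mid n}\tau_{it}(n)V(n/N)\ll T^{1+\varepsilon}.$$
By (12), the contribution to (11) is
$$\ll T\,(T^{1+\varepsilon}L/N)^2\ll T^{\varepsilon-1}R^{-4}\le T^\varepsilon R^{-2}.$$

**The remainder.** Put $c(n)=V(n/N)\mathcal R(n)/N$. By Lemma 6, $\sum|c(n)|^2\ll T^\varepsilon L/N$. We must bound the mean square of $\sum_{a,b}(b/a)^{it}c(ab)$.

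Write $a=ea'$ and $b=eb'$ with $(a',b')=1$, and restrict $e$ to a dyadic range $e\asymp D\ll\sqrt N$. Distinct positive integers $x,y$ satisfy $|\log(x/y)|\gg(xy)^{-1/2}$. Since $a'b'\ll N/D^2$, the frequencies $\log(b'/a')$ are separated by $\gg D^2/N$.

The mean value theorem for well-spaced frequencies, followed by Cauchy–Schwarz in $e$, bounds the contribution of this range by
$$\Big(T+\frac N{D^2}\Big)\,D\sum_{a',b',e}|c(e^2a'b')|^2\ll(T\sqrt N+N)\,T^\varepsilon\frac LN\ll T^\varepsilon R^{-2}.$$
The last step uses (12). Summing over dyadic $D$ proves (11). This gives (9), and hence Theorem 2(a). ∎
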